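\documentclass[a4paper,11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}{Definition}

\begin{document}
\title{Online bin packing of squares and cubes: an analysis by hand}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In online square and cube packing, items of side at most $1$ arrive in sequence, and each must be placed in a unit bin before the next one is seen. Epstein and Mualem proved that Algorithm Extended Harmonic, with suitable parameters, has asymptotic competitive ratio at most $2.0885$ for squares and $2.5735$ for cubes. Their proof uses about three hundred numerical parameters and solves $34$ integer programs by computer. We give a short proof that can be checked by hand. We set the parameters by a formula, and the only geometric facts needed about an optimal solution are the volume bound and a counting bound. The resulting ratios, $2.0834$ and $2.5728$, are slightly smaller.
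\end{abstract}

\section{Introduction}
In \emph{online bin packing of $d$-dimensional cubes}, the input is a list $L$ of cubes, called items. The \emph{size} of an item is its side length, which lies in $(0,1]$. On arrival, an item receives a permanent axis-parallel position in a bin $[0,1]^d$, and items in one bin must have disjoint interiors. We consider squares ($d=2$) and cubes ($d=3$), and use the word volume for both.

Let $A(L)$ be the number of bins used by an algorithm $A$, and let $OPT(L)$ be the minimum possible number. The \emph{asymptotic competitive ratio} of $A$ is the infimum of the numbers $R$ such that $A(L)\le R\cdot OPT(L)+O(1)$ for all $L$.

\subsection{Previous results}
The algorithms in question descend from the one-dimensional Harmonic algorithm of Lee and Lee~\cite{LL}, which packs each size class separately. Its refinements~\cite{LL,RBLL}, and Seiden's Super Harmonic framework~\cite{S}, pack a fixed fraction of the items of each type sparsely, to leave room for other items. These items are called red, and the others blue.

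For squares and cubes, Coppersmith and Raghavan~\cite{CR} obtained the ratios $2.6875$ and $6.25$. After improvements in~\cite{SvS,MW}, Epstein and van Stee~\cite{EvS2} reached $2.2697$ and $2.9421$, and reduced the former to $2.24437$ with a computer proof. Han, Ye, and Zhou~\cite{HYZ} carried the Super Harmonic framework over to cubes. Epstein and Mualem~\cite{EM} found an error in that analysis. They named the algorithm Extended Harmonic (EH), and proved that its parameters can be chosen to give the ratios $2.0885$ and $2.5735$. We know of no later improvement or simplification. On the negative side, no online algorithm for squares has ratio below $1.75$~\cite{BBDELlb}, and no choice of parameters brings EH below $2.0208$ for squares or $2.3408$ for cubes~\cite{BHSVW,EM}.

The proof in~\cite{EM} lists $151$ item types. For each dimension it lists $133$ red fractions and $15$ weighting parameters, and solves $17$ integer programs with $151$ variables and over $200$ constraints. For squares, two of the constraints require a separate geometric argument.

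\subsection{Our contribution}
We prove the theorem of Epstein and Mualem without a computer, with the slightly better constants $2.0834$ and $2.5728$. The algorithm is still EH. As in~\cite{EM}, choosing its parameters is part of the proof; we replace their table and make no claim about it.
\begin{itemize}
\item For sizes up to $\frac13$, we let the fraction of blue items equal the fraction of a bin that a full grid of these items occupies. The space for blue items then costs exactly the volume of the items, up to rounding. One formula thus replaces the table of red fractions. The only other nonzero fraction is $\frac19$.
\item We let blue items of every type share a bin with any red items that fit. In~\cite{EM}, blue items of size at most $\frac13$ never share a bin with red ones. The additional sharing compensates for our large red fractions.
\item We compare the weight of an item with a multiple of its volume, and bound the total excess by counting: a bin holds at most $k^d$ items larger than $\frac1{k+1}$. This replaces the integer programs and the geometric argument by four cases, one of which is a table of five rows.
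\end{itemize}
We use a finer partition into types than~\cite{EM}, so our additive constant is much larger. The proof does not depend on the number of types.

The framework is not ours. The coloring and the layout of a bin come from~\cite{S,HYZ,EM}, and the packing of small items from~\cite{EvS1}. The language of containers, and the division of the cost of a bin into $w$ and $1-w$ according to a threshold, are due to Balogh et al.~\cite{BBDEL}. This weighting was first applied to squares and cubes in~\cite{EM}. We prove everything that we use.

Section~\ref{prelim} contains two known lemmas, and Section~\ref{alg} describes the algorithm. The analysis and the main theorem are in Section~\ref{weights}. Section~\ref{params} states our parameters in the notation of~\cite{EM}.

\section{Preliminaries}\label{prelim}
Throughout, $d\in\{2,3\}$, $M\ge110$ is a fixed integer, and $\eta=\frac{(M+1)^d}{M^d-1}$.

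\subsection{Harmonic classes}
The \emph{class} of $x\in(0,1]$ is the integer $k$ with $\frac1{k+1}<x\le\frac1k$. Let
\[
\theta_k=k^d-(k-1)^d,\qquad c_k=\theta_{k+1}/\theta_k .
\]
The sequence $c_k$ is decreasing, as it equals $1+\frac2{2k-1}$ for $d=2$ and $1+\frac6{3k-3+1/k}$ for $d=3$. We will need the values
\[
(c_3,c_4,c_5,c_6)=\left(\tfrac75,\tfrac97,\tfrac{11}9,\tfrac{13}{11}\right)\ \text{ for } d=2,\qquad
(c_3,c_4,c_5)=\left(\tfrac{37}{19},\tfrac{61}{37},\tfrac{91}{61}\right)\ \text{ for } d=3.
\]
The following counting bound is standard.

\begin{lemma}\label{count}
If a bin contains $n_k$ cubes of class $k$ for each $k$, then
\[
n_1+\dots+n_k\le k^d\quad(k\ge1),\qquad 2^dn_1+n_2+\dots+n_k\le k^d\quad(k\ge3).
\]
\end{lemma}
\begin{proof}
A cube of size above $\frac1{k+1}$ has a point of $\{\frac1{k+1},\dots,\frac k{k+1}\}^d$ in its interior. For the second inequality, first cut each cube of class $1$ into $2^d$ cubes of size above $\frac14$.
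\end{proof}

\subsection{Packing small items}
An item is \emph{small} if its size is at most $\frac1M$, and \emph{large} otherwise. Small items are packed in separate bins by Algorithm AssignSmall~\cite{EvS1}, as follows.

For a small item of size $x$, let $j\ge0$ be maximal with $2^jx\le\frac1M$, and let $i\in\{M,\dots,2M-1\}$ be the class of $2^jx$. Each $i$ has one active bin, initially divided into $i^d$ cells of side $1/i$. Take a smallest empty cell of side at least $2^{-j}/i$ in this bin. If there is none, first close the bin and replace it by a new one. As long as the chosen cell has side above $2^{-j}/i$, split it into $2^d$ equal cells and choose one of them. Then put the item in the chosen cell.

\begin{lemma}[\cite{EvS1}]\label{small}
Small items of total volume $V$ are packed into at most $\eta V+M$ bins.
\end{lemma}
\begin{proof}
For $h\ge1$, cells of side $2^{-h}/i$ are created only when no such cell is empty, so a bin has at most $2^d-1$ empty ones. A closed bin has no empty cell of side $1/i$. Its empty cells therefore have total volume at most $\sum_{h\ge1}(2^d-1)2^{-hd}i^{-d}=i^{-d}$. Every item fills at least a fraction $(\frac i{i+1})^d$ of its cell. Hence a closed bin holds volume at least $(1-i^{-d})(\frac i{i+1})^d\ge1/\eta$. At most $M$ bins are active.
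\end{proof}

\section{Algorithm Extended Harmonic (EH)}\label{alg}
\paragraph{Item types.}
Let $T$ consist of the multiples of $1/M^2$ in $[\frac1M,1]$, the numbers $1,\frac12,\dots,\frac1M$, and $\frac23$. The \emph{type} of a large item is its size rounded up to an element $x$ of $T$. Rounding preserves the class and the property of exceeding $\frac23$. It increases the size by a factor of at most $1+\frac1M$, so $x^d$ is at most $\eta$ times the volume of the item.

\paragraph{Colors.}
For $x$ of class $k$, let
\[
\alpha(x)=\begin{cases}
1-(kx)^d&\text{if }k\ge3,\\
\frac19&\text{if $d=2$ and }\frac13<x\le\frac38,\\
0&\text{otherwise.}
\end{cases}
\]
Large items are colored red or blue on arrival, so that for every $n$, exactly $\lfloor\alpha(x)n\rfloor$ of the first $n$ items of type $x$ are red.

\paragraph{Containers.}
An item of type $x$ and class $k$ occupies a cubic cell of side $x$. Cells are reserved in groups, called \emph{containers}, of two kinds.
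\begin{itemize}
\item Blue items use \emph{cores}. A core is the grid of $k^d$ cells that fills $[0,kx]^d$. Its \emph{side} is $kx$, which exceeds $\frac12$.
\item Red items use \emph{shells}. A shell consists of the $\theta_k$ cells of the grid filling $[1-kx,1]^d$ that lie outside $[0,1-x)^d$. Its \emph{width} is $x$.
\end{itemize}
A core and a shell are \emph{compatible} if the side of the core plus the width of the shell is at most $1$. In that case they can share a bin. A container is \emph{single} if it is alone in its bin.

\paragraph{The packing rule.}
A large item goes into a free cell of a container of its type and color. If there is no such cell, a new container is created for it. The new container joins a compatible single container if one exists, and otherwise it goes into a new bin.

\section{Weighting functions and results}\label{weights}
For $x$ of class $k$, let $b(x)=(1-\alpha(x))/k^d$ and $r(x)=\alpha(x)/\theta_k$. The algorithm creates at most $b(x)n+1$ cores and $r(x)n+1$ shells for $n$ items of type $x$. Explicitly,
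\[
(b(x),r(x))=\begin{cases}
\left(x^d,\ (1-(kx)^d)/\theta_k\right)&\text{if }k\ge3,\\
\left(\frac29,\ \frac1{27}\right)&\text{if $d=2$ and }\frac13<x\le\frac38,\\
\left(k^{-d},\ 0\right)&\text{otherwise.}
\end{cases}
\]

Fix an input. Let $z$ be the smallest width of a single shell in the final packing, with $z=\frac12$ if there is no single shell, and let $s=1-z$.

\begin{definition}
For a parameter $w\in[0,1]$, the \emph{weight} of a number $x$ of class $k$, and of an item of type $x$, is $W(x)=p(x)b(x)+q(x)r(x)$, where
\[
p(x)=\begin{cases}w&\text{if }kx\le s,\\1&\text{if }kx>s,\end{cases}
\qquad
q(x)=\begin{cases}1-w&\text{if }x<z,\\1&\text{if }x\ge z.\end{cases}
\]
\end{definition}

\begin{lemma}\label{cost}
For every $w\in[0,1]$, the number of bins used for large items is at most their total weight plus $2|T|$.
\end{lemma}
\begin{proof}
Charge $p(x)$ to each core and $q(x)$ to each shell of type $x$. It suffices to show that each bin is charged at least $1$. A bin with two containers is charged at least $w+(1-w)$. A single shell has width at least $z$, so it is charged $1$.

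A single core has side above $s$, so it too is charged $1$. This is clear if $z=\frac12$. Otherwise, a single core of side at most $s$ would be compatible with a single shell of width $z$, and the later of the two would not have gone into a new bin.
\end{proof}

\subsection{Upper bounds on the asymptotic competitive ratio}
For a second parameter $\lambda\ge1$, the \emph{excess} of an item of type $x$ is $e(x)=W(x)-\lambda x^d$. Let $R_2=\frac{25}{12}$ and $R_3=2.5727$.

\begin{lemma}\label{main}
For every possible value of $z$, there are $w\in[0,1]$ and $\lambda\in[1,R_d]$ such that the total excess $E$ of any set of large items that fits in one bin satisfies $\lambda+E\le R_d$.
\end{lemma}
\begin{proof}
We first bound the excess in a class $k\ge3$, where
$e(x)=q(x)\frac{1-(kx)^d}{\theta_k}-(\lambda-p(x))x^d$.
With the coefficients $p(x)$ and $q(x)$ held fixed, this expression is nonincreasing in $x$. Evaluating it at $\frac1{k+1}$ gives
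\begin{equation}\label{left}
e(x)\le\frac{p(x)+q(x)c_k-\lambda}{(k+1)^d}.
\end{equation}
Replacing both coefficients by $1$ instead gives
\begin{equation}\label{full}
e(x)\le g_k(x):=\frac{1-(kx)^d}{\theta_k}-(\lambda-1)x^d .
\end{equation}
The function $g_k$ is decreasing on $(0,\infty)$, and $g_k(\frac1{k+1})=(1+c_k-\lambda)/(k+1)^d$.

Shells have width at most $\frac38$ for $d=2$ and at most $\frac13$ for $d=3$. The following four cases therefore cover all values of $z$.

\paragraph{Case 1: $z=\frac12$.}
Take $w=\lambda=1$, so that $W=b$. Classes $k\ge3$ have excess $0$, and class $1$ has excess at most $1-2^{-d}$. Class $2$ has excess at most $\max\{\frac29-\frac19,\frac14-\frac9{64}\}=\frac19$ for $d=2$, and at most $\frac18-\frac1{27}=\frac{19}{216}$ for $d=3$. Since $n_1\le1$ and $n_1+n_2\le2^d$,
\[
\lambda+E\le1+\tfrac34+3\cdot\tfrac19=\tfrac{25}{12}\quad(d=2),\qquad
\lambda+E\le1+\tfrac78+7\cdot\tfrac{19}{216}<2.5\quad(d=3).
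\]

\paragraph{Case 2: $d=2$ and $\frac13<z\le\frac38$.}
Take $w=\frac{41}{56}$ and $\lambda=1+(1-w)c_3=\frac{11}8$. In classes $k\ge3$ we have $x<z$, so $e(x)\le0$ by~\eqref{left}.

In class $1$ the excess is at most $E_1=1-\lambda s^2$. This is immediate for $x>s$. For $x\le s$ it holds because $s<\frac23$ gives $w-\frac\lambda4=\frac{87}{224}<\frac7{18}<E_1$.

In class $2$ the excess is at most $\frac7{27}-\lambda z^2$ if $x\ge z$, and at most $\frac29+\frac{1-w}{27}-\frac\lambda9=\frac5{63}$ if $x<z$. The larger of these two numbers, $E_2$, lies in $(0,E_1)$. As in Case 1,
\[
\lambda+E\le\lambda+E_1+3E_2=\max\left\{\tfrac{16}9+\lambda(2z-4z^2),\ \tfrac{26}{21}+\lambda(1-s^2)\right\}.
\]
The first term is decreasing for $z\ge\frac13$ and equals $\frac{25}{12}$ at $z=\frac13$. The second is below $2.08$, since $s\ge\frac58$.

\paragraph{A reduction for $z\le\frac13$.}
In the remaining cases $s\ge\frac23$. If the bin contains an item of type $x>\frac23$, cut it into $2^d$ equal cubes, and regard each as having type $x/2$. Both the pieces and $x/2$ are of class $2$. We have $p(x/2)=p(x)$ and $q(x/2)=1$, so
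\[
2^dW(x/2)\ge(1-\alpha(x/2))\,p(x)+\alpha(x/2)\ge p(x)=W(x).
\]
Thus cutting does not decrease $E$. The estimates below do not require types to lie in $T$. We may therefore assume that every item of class $1$ has $x\le\frac23\le s$, and hence excess at most $w-\lambda/2^d$.

\paragraph{Case 3: $d=2$ and $\frac23\le s<\frac34$, or $d=3$ and $s\ge\frac23$.}
Take $w$ and $\lambda$ from Table~\ref{tab}. We claim that the excess is at most $E_k$ in class $k\le4$, and at most $0$ in all other classes.

\begin{table}[ht]
\centering
\begin{tabular}{c|cl|ll|llll|l}
Row&$d$&Range of $s$&$w$&$\lambda$&$E_1$&$E_2$&$E_3$&$E_4$&Bound~\eqref{sum}\\\hline
A&2&$[2/3,\,0.72)$&0.5&1.8&0.05&0.06&0&0&2.04\\
B&2&$[0.72,\,0.75)$&0.5&1.65&0.0875&0.047&0.047&0&2.073\\\hline
C&3&$[2/3,\,0.71)$&0.6&1.78&0.3775&0.0591&0&0&2.5712\\
D&3&$[0.71,\,0.785)$&0.39&2.01&0.1388&0.0351&0.0147&0&2.5709\\
E&3&$[0.785,\,1)$&0&2.492&0&0.00126&0.00126&0.00126&2.57264
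\end{tabular}
\caption{Parameters and bounds for Case 3. All decimals are exact.}\label{tab}
\end{table}

For class $1$, every row has $w-\lambda/2^d\le E_1$.

Consider class $2$. If $2x\le s$, the excess is at most $\frac w4+\frac1{27}-\frac\lambda9$ for $d=2$ and $\frac w8-\frac\lambda{27}$ for $d=3$. This is below $0.01$ in row C and negative in the other rows. If $2x>s$, let $s_0$ be the left end of the range of $s$. The excess is at most $\frac7{27}-\lambda(s_0/2)^2$ for $d=2$ and $\frac18-\lambda(s_0/2)^3$ for $d=3$. In the five rows this is below $0.0593$, $0.0455$, $0.0591$, $0.0351$ and $0$, respectively.

For the classes $k\ge3$ we use~\eqref{left} and~\eqref{full}.
\begin{itemize}
\item \emph{Rows A and C.} If $x<z$, then $e(x)\le0$ because $1+(1-w)c_3\le\lambda$. If $x\ge z$, the class is $3$, and $e(x)\le g_3(0.28)<-0.003$ in row A, while $e(x)\le g_3(0.29)<-0.001$ in row C.
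\item \emph{Rows B and D.} In class $3$, $e(x)\le(1+c_3-\lambda)/4^d\le E_3$. If $k\ge4$ and $x<z$, then $e(x)\le0$ because $1+(1-w)c_4\le\lambda$. If $k\ge4$ and $x\ge z$, we are in row D with $k=4$, and $e(x)\le g_4(0.215)<-0.0002$.
\item \emph{Row E.} In class $3$, either $3x\le s$, and $e(x)\le0$ because $w+c_3\le\lambda$, or else $e(x)\le g_3(0.785/3)<0.0005$. In class $4$, $e(x)\le(1+c_4-\lambda)/125\le E_4$. For $k\ge5$, $e(x)\le0$ because $1+c_5\le\lambda$.
\end{itemize}
This proves the claim. By Lemma~\ref{count},
\[
n_1+n_2\le2^d,\qquad 2^dn_1+n_2+n_3\le3^d,\qquad 2^dn_1+n_2+n_3+n_4\le4^d.
\]
Add these inequalities with the nonnegative multipliers $E_2-E_3$, $E_3-E_4$ and $E_4$. Together with $n_1\le1$, this gives
\begin{equation}\label{sum}
\lambda+E\le\lambda+2^dE_2+\theta_3E_3+\theta_4E_4+\max\{0,\ E_1-E_2-(2^d-1)E_3\}.
\end{equation}
The right side is the last column of the table, and it is at most $R_d$.

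\paragraph{Case 4: $d=2$ and $s\ge\frac34$.}
Let $m\ge4$ be the class of $z$, and let $\ell=m-1$. Then $\frac\ell{\ell+1}\le s<\frac m{m+1}$. Take
\[
(w,\lambda)=\begin{cases}(\frac12,\ \frac53)&\text{if }m=4,\\(0.42,\ 1.72)&\text{if }m=5,\\(0.36,\ 1.76)&\text{if }m\ge6.\end{cases}
\]
Each choice satisfies $1+(1-w)c_m\le\lambda$ and $\frac53\le\lambda<2$. We must show that $E\le D$, where $D=\frac{25}{12}-\lambda$.

\smallskip\noindent\emph{Two inequalities.} The first is
\begin{equation}\label{pure}
k^2g_k\left(\tfrac1{k+1}\right)\le D\qquad\text{for }k\ge\ell.
\end{equation}
Since $1+c_k-\lambda=D-\frac1{12}+\frac2{2k-1}$, it is equivalent to $\frac{2k-1}{12}+D(4-\frac1{k^2})\ge2$. The left side increases with $k$. For the three choices of $\lambda$, it exceeds $2.03$, $2.01$ and $2.03$ at $k=3$, $4$ and $5$, respectively.

The second is
\begin{equation}\label{mono}
g_{k-1}\left(\tfrac y{k-1}\right)\le g_k\left(\tfrac yk\right)\qquad\text{for $k\ge4$ and }y\ge\tfrac k{k+1}.
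\end{equation}
Indeed, the right side minus the left side equals
\[
\frac{(\lambda-1)(2k-1)y^2}{k^2(k-1)^2}-\frac{2(1-y^2)}{(2k-1)(2k-3)}.
\]
As $\lambda-1\ge\frac23$ and $1-y^2\le(2k+1)y^2/k^2$, it is enough to note that
\[
(2k-1)^2(2k-3)-3(2k+1)(k-1)^2=(k-4)(2k^2-3k+2)+2>0.
\]

\smallskip\noindent\emph{The excess of one item.} Let $u=g_\ell(s/\ell)$ and $v=g_m(z)$. The number $t=s/\ell$ satisfies $t\ge\frac1m$ and $t^{-2}>(m-\frac1m)^2>m^2-2=\ell^2+\theta_\ell$. Hence $(1-\ell^2t^2)/\theta_\ell>t^2$, and so $u>(2-\lambda)/m^2$. In particular, $u>\frac1{48}$ for $m=4$, $u>\frac1{100}$ for $m=5$, and always $u>0$.
\begin{itemize}
\item In class $1$, $e(x)\le4u$, since $w-\frac\lambda4$ is $\frac1{12}$ for $m=4$ and negative otherwise.
\item In class $2$, $e(x)\le u$. If $2x\le s$, then $e(x)\le\frac w4+\frac1{27}-\frac\lambda9<0$. Otherwise $x>\frac s2\ge\frac38$, so $e(x)\le(1-\lambda s^2)/4$. This is at most $\frac1{64}$ for $m=4$ and negative for $m\ge5$.
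\item In a class $3\le k\le\ell$, again $e(x)\le u$. If $kx\le s$, then~\eqref{left} bounds the excess by $(w+\frac75-\lambda)/16$, which is $\frac7{480}$, $\frac1{160}$ and $0$ for the three choices. If $kx>s$, then $e(x)\le g_k(s/k)\le u$ by~\eqref{full} and repeated use of~\eqref{mono}.
\item In a class $k\ge m$, either $x<z$ and $e(x)\le0$ by~\eqref{left}, or $x\ge z$, $k=m$ and $e(x)\le v$ by~\eqref{full}.
\end{itemize}

\smallskip\noindent\emph{The excess of the bin.} Let $i=4n_1+n_2+\dots+n_\ell$, and let $j$ count the items of class $m$ with $x\ge z$. Then $E\le iu+jv$. By Lemma~\ref{count}, $(i,j)$ lies in the polygon given by $0\le i\le\ell^2$, $j\ge0$ and $i+j\le m^2$. Evaluating at its vertices, we get
\[
E\le\max\{0,\ \ell^2u,\ m^2v,\ \ell^2u+\theta_mv\}.
\]
Since $s/\ell\ge\frac1{\ell+1}$ and $z>\frac1{m+1}$, both $\ell^2u$ and $m^2v$ are at most $D$ by~\eqref{pure}. The last term is $F(s)$, where $F(y)=\ell^2g_\ell(y/\ell)+\theta_mg_m(1-y)$. For $0<y\le y^*=\frac m{m+1}$ we have
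\[
\tfrac12F'(y)=(1-y)\left(m^2+(\lambda-1)\theta_m\right)-y\left(\ell^2/\theta_\ell+\lambda-1\right)\ge0,
\]
because $y\le m(1-y)$ and $\ell^2/\theta_\ell\le m\le\theta_m$. Finally, $1-y^*=y^*/m=\frac1{m+1}$, so~\eqref{mono} and~\eqref{pure} give
\[
F(s)\le F(y^*)\le(\ell^2+\theta_m)\,g_m\left(\tfrac1{m+1}\right)=m^2g_m\left(\tfrac1{m+1}\right)\le D.\qedhere
\]
\end{proof}

We can now prove the main result.

\begin{theorem}
With the parameters of Section~\ref{alg} and $M=10^5$, Algorithm Extended Harmonic has asymptotic competitive ratio at most $2.0834$ for squares and at most $2.5728$ for cubes. In particular, these ratios are below $2.0885$ and $2.5735$.
\end{theorem}
\begin{proof}
Run the algorithm on $L$, and choose $w$ and $\lambda$ for the resulting $z$ by Lemma~\ref{main}. Give each small item a weight of $\eta$ times its volume. By Lemmas~\ref{small} and~\ref{cost}, $A(L)$ is at most the total weight plus $2|T|+M$.

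Consider a bin of an optimal solution. A large item weighs at most $\lambda\eta$ times its volume plus its excess, and a small item at most $\lambda\eta$ times its volume. By Lemma~\ref{main}, the bin weighs at most $\lambda\eta+R_d-\lambda\le\eta R_d$. Hence
\[
A(L)\le\eta R_d\cdot OPT(L)+2|T|+M.
\]
For $M=10^5$ we have $\eta<1.000031$, so $\eta R_2<2.0834$ and $\eta R_3<2.5728$.
\end{proof}

\section{The parameters of the algorithm}\label{params}
We confirm that Section~\ref{alg} describes EH as defined in~\cite{EM}, whose notation we now use. The interval boundaries $t_1>\dots>t_{N+1}$ are the elements of $T$. Set $\beta_i=\lfloor1/t_i\rfloor$ and $\alpha_i=\alpha(t_i)$, which is rational. The spaces $\Delta_1<\Delta_2<\cdots$ for red items are the elements of $T$ below $\frac12$. The value $\phi(i)$ is the index of the largest space not exceeding $1-\beta_it_i$, or $0$ if there is none.

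Since $\Delta_1=\frac1M$, every type with red items has $\gamma_i=\max\{1,\lfloor\Delta_1/t_i\rfloor\}=1$. A bin thus takes $\beta_i^d$ blue items or $\beta_i^d-(\beta_i-1)^d$ red items of type $i$, and these groups are our cores and shells. EH lets red items of type $j$ join blue items of type $i$ when $t_j\le\Delta_{\phi(i)}$. As $t_j$ is itself one of the spaces, this is equivalent to $\beta_it_i+t_j\le1$, which is our condition for compatibility.

\end{document}
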